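\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\title{A Short Proof for Group Steiner Spanners in the Singleton Case}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Sparsification and spanners}
\keywords{Graph spanners, group Steiner distance, distance oracles}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Given $k$ required vertices in a weighted graph on $n$ vertices, the \emph{singleton group Steiner distance} from $s$ to $t$ is the length of a shortest walk from $s$ to $t$ that visits all of them. Bilò, Gualà, Leucci, and Straziota showed that a subgraph with $O(n/\varepsilon^2)$ edges preserves all these distances up to a factor of $1+\varepsilon$, and that it can be found in time $2^k k\cdot n^{O(1)}$.

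We give a short, self-contained proof of this theorem and of its polynomial-time variant. We pick $O(1/\varepsilon)$ required vertices in farthest-first order, and keep one shortest-path tree for each of them and one walk for each pair of them. No Steiner tree, tree decomposition, or clustering is needed.

As a by-product, the space and the query time of the associated distance oracle both drop by a factor of $1/\varepsilon$.
\end{abstract}

\section{Introduction}

A shortest path is the best way of getting from $s$ to $t$ when nothing has to be done along the way. Many trips are not of this kind: a courier, for instance, must call at a fixed list of addresses, in an order of her choosing, wherever her shift begins and ends. Bilò, Gualà, Leucci, and Straziota~\cite{BGLS} model such trips with the \emph{group Steiner distance}, and study sparse subgraphs that approximately preserve it.

Formally, we are given a weighted graph $G$ and $k$ groups of \emph{required} vertices. A \emph{group Steiner path} is a walk that meets every group, and the group Steiner distance from $s$ to $t$ is the minimum length of such a walk from $s$ to $t$. A \emph{group Steiner spanner} with \emph{stretch} $\alpha$ is a spanning subgraph in which no such distance grows by more than a factor of $\alpha$. The courier's problem is the \emph{singleton case}, where each group has one vertex.

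The central theorem of~\cite{BGLS} states that, in the singleton case, stretch $1+\varepsilon$ can be attained with $O(n/\varepsilon^2)$ edges, however large $k$ is. Its proof approximates a Steiner tree, cuts it into light \emph{micro-trees}, and clusters the graph around each of them. Two questions suggest themselves:
\begin{itemize}
  \item Is any of these structures needed, or are ordinary shortest-path trees enough?
  \item Does a simpler spanner lead to a better distance oracle?
\end{itemize}

\subsection{Our results}

We show that shortest-path trees are enough. With a single construction and a single analysis we reprove the above theorem and its polynomial-time companion (Theorems~8 and~9 in the arXiv version of~\cite{BGLS}); see \Cref{tab:results}.

The idea is as follows. Choose $h$ \emph{centers} among the required vertices, each as far as possible from the previous ones. If some required vertex is still at distance $\delta$ from all centers, then we have $h+1$ required vertices that are pairwise at distance at least $\delta$, so every group Steiner path has length at least $h\delta$. Hence, forcing a path to begin and end its tour of the required vertices at centers increases its length by a factor of at most $1+4/h$. Only $h^2$ tours are then needed, and each can be assumed to have fewer than $2n$ edges.

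\begin{table}[t]
\caption{Bounds for the singleton case. Here $\gamma$ is the ratio of a polynomial-time approximation algorithm for the minimum-cost metric Hamiltonian path problem. The last two columns refer to distance queries. In every row, paths can also be reported using $O(n/\varepsilon^2)$ space.}
\label{tab:results}
\centering
\begin{tabular}{|c|c|c|c||c|c|}
\hline
Stretch & Size & Building time & Reference & Oracle size & Query time\\
\hline
$1+\varepsilon$ & $O(n/\varepsilon^2)$ & $2^k n^{O(1)}$ & \cite{BGLS} & $O(n/\varepsilon^2)$ & $O(1/\varepsilon^2)$\\
$1+\varepsilon$ & $O(n/\varepsilon^2)$ & $2^k n^{O(1)}$ & \Cref{thm:fpt} & $O(n/\varepsilon)$ & $O(1/\varepsilon)$\\
\hline
$\gamma+\varepsilon$ & $O(n/\varepsilon^2)$ & polynomial & \cite{BGLS} & $O(n/\varepsilon^2)$ & $O(1/\varepsilon^2)$\\
$\gamma+\varepsilon$ & $O(n/\varepsilon^2)$ & polynomial & \Cref{thm:poly} & $O(n/\varepsilon)$ & $O(1/\varepsilon)$\\
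\hline
\end{tabular}
\end{table}

\subparagraph*{From the spanner to a distance oracle.}
Since our tours start and end at centers, the best first center can be tabulated in advance for each source and each last center. This saves a factor of $1/\varepsilon$ in both space and query time (\Cref{thm:oracle}).

\subsection{Related work}

Group Steiner distances extend the \emph{beer distances} of Bacic, Mehrabi, and Smid~\cite{BMS}, which correspond to a single group. The work closest to ours is~\cite{BGLS}, and we know of no other proof of its theorem. We owe to it the plan of storing $O(1/\varepsilon^2)$ tours, each shortened to $O(n)$ edges through Euler's theorem, and the reduction to Hamiltonian paths. There, the tours are indexed by pairs of micro-trees, their endvertices are optimized within the micro-trees, and they are reached through one clustering forest per micro-tree. Here, \Cref{lem:centers} and shortest-path trees replace all of this, including the Steiner tree approximation.

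Our tools are standard. The farthest-first rule and its separation property come from the $k$-center algorithm of Gonzalez~\cite{Gonzalez}. Routing through $O(1/\varepsilon)$ representatives, at the price of an $\varepsilon$ fraction of the tour, also appears in the approximate kernel of van Bevern, Fluschnik, and Tsidulko~\cite{BFT} for the rural postman problem. Finally, \Cref{lem:sparse} is proved in~\cite{BGLS} by pairing odd-degree vertices along edge-disjoint paths in a forest. We use instead the shorter cycle-deletion argument that Bla\v{z}ej et al.~\cite[Section~3]{Blazej} give for closed walks.

\section{Preliminaries}

\subsection{Notation}

Throughout, $G=(V,E)$ is a connected undirected graph with $n$ vertices and non-negative edge weights, $R\subseteq V$ is the set of the $k\ge 1$ required vertices, and $\varepsilon\in(0,1)$. Paths may repeat vertices and edges, and the length $w(\pi)$ of a path $\pi$ counts edges with multiplicity. We write $\pi[x:y]$ for the portion of $\pi$ between two given occurrences of vertices $x$ and $y$.

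We let $d(u,v)$ be the shortest-path distance in $G$, and $d(v,C)=\min_{c\in C}d(v,c)$. A group Steiner path is a path that contains all of $R$. For a subgraph $H$ of $G$, $\sigma_H(s,t)$ is the minimum length of a group Steiner path from $s$ to $t$ in $H$. Thus $H$ has stretch $\alpha$ if $\sigma_H(s,t)\le\alpha\,\sigma_G(s,t)$ for all $s,t\in V$. Its \emph{size} is its number of edges.

The \emph{minimum-cost metric Hamiltonian path problem} asks for a cheapest Hamiltonian path with two prescribed endvertices in a complete graph whose weights obey the triangle inequality. We fix a $\gamma$-approximation algorithm $\mathcal A$ for it, where $\gamma\ge1$ is a constant. On $\eta$ vertices, the classical dynamic program~\cite{Bellman,HeldKarp} gives $\gamma=1$ in time $O(2^\eta\eta^2)$, and Zenklusen's algorithm~\cite{Zenklusen} gives $\gamma=3/2$ in polynomial time.

\subsection{Group Steiner paths with few edges}

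We first deal with a single pair of required vertices.

\begin{lemma}\label{lem:sparse}
Given $p,q\in R$, one can find a group Steiner path $\pi_{p,q}$ from $p$ to $q$ with at most $2(n-1)$ edges and length at most $\gamma\,\sigma_G(p,q)$, using polynomial time and one call to $\mathcal A$ on at most $k+1$ vertices.
\end{lemma}
\begin{proof}
Run $\mathcal A$ with endvertices $p$ and $q$ on the complete graph on $R$ with weights $d$ (if $p=q$, use a copy of $p$ at distance $0$ from it as the second endvertex). Shortcutting a shortest group Steiner path from $p$ to $q$ shows that the optimum is at most $\sigma_G(p,q)$. So, expanding each edge of the output into a shortest path of $G$ gives a group Steiner path $\pi$ with $w(\pi)\le\gamma\,\sigma_G(p,q)$.

Let $M$ be the multigraph on the vertices of $\pi$ with one edge for each step of $\pi$. Fix a spanning tree $T$ of $M$. While the edges of $M$ outside $T$ contain a cycle (possibly two parallel edges), delete the edges of that cycle. What remains is $T$ plus a forest, so it is connected and has at most $2(n-1)$ edges. No degree has changed parity, so the odd-degree vertices are still exactly $p$ and $q$ (none if $p=q$). By Euler's theorem, some path $\pi_{p,q}$ from $p$ to $q$ uses each remaining edge exactly once. It visits every vertex of $\pi$, and it is no longer than $\pi$.
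\end{proof}

\section{A spanner with stretch \texorpdfstring{$1+\varepsilon$}{1+epsilon} from farthest-first centers}

Let $h=\lceil 4\gamma/\varepsilon\rceil$. The whole construction is given in \Cref{alg:spanner}.

\begin{algorithm}[t]
\caption{A group Steiner spanner with stretch $\gamma+\varepsilon$, where $h=\lceil 4\gamma/\varepsilon\rceil$.}
\label{alg:spanner}
$C\gets\{\text{an arbitrary vertex of }R\}$\;
\While{$|C|<\min\{h,k\}$}{add to $C$ a vertex $c\in R\setminus C$ that maximizes $d(c,C)$\;}
\lForEach{$p\in C$}{$T_p\gets$ a shortest-path tree of $G$ rooted at $p$}
\lForEach{$(p,q)\in C\times C$}{$\pi_{p,q}\gets$ the path of \Cref{lem:sparse}}
\Return the union $H$ of all trees $T_p$ and all paths $\pi_{p,q}$\;
\end{algorithm}

The graph $H$ is the union of at most $h$ trees and at most $h^2$ paths, so it has at most $(h+2h^2)(n-1)=O(n/\varepsilon^2)$ edges. Building it takes polynomial time plus at most $k^2$ calls to $\mathcal A$. To bound its stretch, we need one fact about the set $C$ of centers.

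\begin{lemma}\label{lem:centers}
For all $r\in R$ and $s,t\in V$, we have $d(r,C)\le\sigma_G(s,t)/h$.
\end{lemma}
\begin{proof}
Let $\delta=d(r,C)$. We may assume that $r\notin C$, and hence that $|C|=h$. Whenever a center $c$ was added to the current set $C'\subseteq C$, the vertex $r$ was also a candidate, so $d(c,C')\ge d(r,C')\ge\delta$. The $h+1$ vertices of $C\cup\{r\}$ are therefore pairwise at distance at least $\delta$. Every group Steiner path visits all of them, so its length is at least $h\delta$.
\end{proof}

Now fix $s,t\in V$ and a shortest group Steiner path $\pi^*$ from $s$ to $t$, and set $\rho=w(\pi^*)/h$. Let $a$ and $b$ be the first and the last occurrence of a required vertex on $\pi^*$, so that $\pi^*[a:b]$ contains all of $R$. By \Cref{lem:centers}, there are centers $p,q\in C$ with $d(a,p)\le\rho$ and $d(b,q)\le\rho$. Inserting into $\pi^*$ the round trips from $a$ to $p$ and from $b$ to $q$, and cutting the result at $p$ and $q$, shows that
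\[
 d(s,p)+\sigma_G(p,q)+d(q,t)
 \le \bigl(w(\pi^*[s:a])+\rho\bigr)+\bigl(w(\pi^*[a:b])+2\rho\bigr)+\bigl(w(\pi^*[b:t])+\rho\bigr).
\]
The right-hand side equals $(1+4/h)\,\sigma_G(s,t)$. In $H$ we can go from $s$ to $p$ in $T_p$, follow $\pi_{p,q}$, and go from $q$ to $t$ in $T_q$. Since $w(\pi_{p,q})\le\gamma\,\sigma_G(p,q)$ and $\gamma\ge1$, we obtain
\begin{equation}\label{eq:stretch}
 \sigma_H(s,t)\le d(s,p)+w(\pi_{p,q})+d(q,t)\le\gamma\Bigl(1+\frac4h\Bigr)\sigma_G(s,t)\le(\gamma+\varepsilon)\,\sigma_G(s,t).
\end{equation}

Taking the exact dynamic program as $\mathcal A$ gives the main theorem.

\begin{theorem}\label{thm:fpt}
For every $\varepsilon\in(0,1)$, every singleton instance has a group Steiner spanner with stretch $1+\varepsilon$ and $O(n/\varepsilon^2)$ edges, which can be built in time $2^k n^{O(1)}$.
\end{theorem}

Taking a polynomial-time algorithm as $\mathcal A$ gives its companion.

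\begin{theorem}\label{thm:poly}
Suppose that the minimum-cost metric Hamiltonian path problem has a polynomial-time $\gamma$-approximation. Then, for every $\varepsilon\in(0,1)$ and every singleton instance, a group Steiner spanner with stretch $\gamma+\varepsilon$ and $O(n/\varepsilon^2)$ edges can be built in polynomial time.
\end{theorem}

\subsubsection*{The associated distance oracle}

For each $v\in V$ and $q\in C$, store $d(q,v)$ and
\[
 D(v,q)=\min_{p\in C}\bigl(d(v,p)+w(\pi_{p,q})\bigr).
\]
This takes $O(nh)$ words. On a query $(s,t)$, return $\min_{q\in C}\bigl(D(s,q)+d(q,t)\bigr)$, in time $O(h)$. The answer is the length of a group Steiner path from $s$ to $t$, and by~\eqref{eq:stretch} it is at most $(\gamma+\varepsilon)\,\sigma_G(s,t)$. To report that path, also store the center $p$ attaining each $D(v,q)$, the parent pointers of the trees $T_p$, and the paths $\pi_{p,q}$. Its three pieces can then be read off directly.

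\begin{theorem}\label{thm:oracle}
The stretch and the building time of each of \Cref{thm:fpt,thm:poly} are also attained by a distance oracle with size $O(n/\varepsilon)$ and query time $O(1/\varepsilon)$. With size $O(n/\varepsilon^2)$, the oracle also reports a corresponding path, in constant additional time per edge.
\end{theorem}

\section{Conclusions}

Two questions remain open. The first is the right dependence of the size on $\varepsilon$. Our trees contribute only $O(n/\varepsilon)$ edges, so the quadratic term is due entirely to the paths $\pi_{p,q}$. Can these paths be made to share most of their edges? The second was raised in~\cite{BGLS}, and our argument does not address it: for fixed $\varepsilon$, can stretch $1+\varepsilon$ and near-linear size be achieved in polynomial time?

\end{document}
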